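\documentclass[twoside,12pt]{amsart}
\usepackage[letterpaper,hmargin=1.15in,vmargin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Proj}{Proj}

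\title[Degree 4 unramified cohomology of classifying spaces]
{Degree 4 invariants and unramified cohomology of classifying spaces for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baek proved that the classifying space of a reductive group with only exceptional simple factors, over an algebraically closed field of characteristic $0$, has no unramified cohomology in degree $3$. We prove the same in degree $4$, under the same hypothesis. In particular, arbitrary central quotients of products of groups of types $E_6$ and $E_7$ are allowed. We also compute all degree $4$ invariants of a complex semisimple group of this kind, provided that it has no simply connected direct factor of type $E_6$ or $E_7$. For the adjoint group of type $E_6$ we prove vanishing in every positive degree.
\end{abstract}

\maketitle

\section{Introduction}

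Let $G$ be a linear algebraic group over an algebraically closed field $F$ of characteristic $0$. Choose a representation of $G$ with a dense open subset $U$ that is a $G$-torsor over a variety $U/G$. This variety is denoted by $BG$. Its stable birational type depends only on $G$, and Noether's problem for $G$ is to decide whether it is stably rational.

For a field $K\supset F$ put $H^d(K)=H^d(K,\QZ(d-1))$. Let $H^d_{\nr}(K)$ be the subgroup of classes with zero residue at every discrete valuation of $K/F$. If $BG$ is stably rational, then $H^d_{\nr}(F(BG))=0$ for all $d>0$.

For connected $G$ these groups vanish in degrees $1$ and $2$ by Bogomolov \cite{Bog}. Degree $3$ was settled by Saltman for $\PGL_n$ \cite{Sal}, and by Merkurjev and Garibaldi for simply connected groups \cite{Mer02}, \cite{Gar06}. Merkurjev then treated all simple groups, the odd torsion for all reductive groups \cite{Mer16}, and groups of type $A$ \cite{Mer18}. Baek treated types $B$, $C$, $D$ \cite{BaekBCD}.

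Say that a connected reductive group is \emph{of exceptional type} if each component of its Dynkin diagram is one of $G_2,F_4,E_6,E_7,E_8$. The main theorem of \cite{Baek} is that $H^3_{\nr}(F(BG))=0$ for all such groups. We extend it to the next degree (see Theorem \ref{final}).

\begin{theorem}\label{main}
If $G$ is a reductive group of exceptional type over an algebraically closed field $F$ of characteristic $0$, then $H^4_{\nr}(F(BG))=0$. Together with \cite{Bog} and \cite{Baek}, this gives $H^d_{\nr}(F(BG))=0$ for $1\le d\le 4$.
\end{theorem}

As in degree $3$, the main difficulty comes from the central quotients of products, which have many invariants. Write a semisimple group of exceptional type as $G=\tilde G/\gmu$ with $\tilde G$ simply connected. The $2$-primary part $\gmu\{2\}$ is a subspace of $\F_2^n$, with one coordinate $v_i$ for each factor of type $E_7$. Likewise $\gmu\{3\}$ has one coordinate $v_i$ for each factor of type $E_6$. For $p=2,3$ set
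\[
S_p(\gmu)=\{\text{symmetric bilinear forms on the $\F_p$-space }\gmu\{p\}\}\big/\langle v_i\otimes v_i\rangle .
\]

\begin{theorem}\label{formula}
Let $G=\tilde G/\gmu$ be a complex semisimple group of exceptional type with no simply connected direct factor of type $E_6$ or $E_7$. Its group of degree $4$ cohomological invariants is
\[
\Inv^4(G)\simeq S_2(\gmu)\oplus S_3(\gmu).
\]
\end{theorem}

It is pointed out in \cite{Baek} that the stable rationality of $BG$ is unknown already for the adjoint groups of types $E_6$ and $E_7$. For the first of these we can handle all degrees.

\begin{theorem}\label{Esix}
If $G$ is the adjoint group of type $E_6$ over $F$, then $H^d_{\nr}(F(BG))=0$ for all $d>0$.
\end{theorem}

We do not decide whether Theorem \ref{main} holds in degrees $d\geq5$ for the other groups.

The proof of Theorem \ref{main} has two parts. A degree $4$ invariant determines a homologically trivial torsion class in $\CH^3(BG)$. We first show that this class vanishes for an unramified invariant, by constructing enough equivariant sheaves supported in codimension $4$. The key construction (Lemma \ref{determinantal}) uses the determinantal hypersurface and works for every $\gmu$. It follows that the invariant is a quadratic expression in the Tits class. We then compute one residue of this expression. The residue is a degree $3$ invariant of a disconnected centralizer, and we show that it is nonzero by studying second Chern classes.

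Several ingredients are borrowed. The passage from invariants to cycles is the weight $3$ form of an exact sequence used in weight $2$ by Kahn \cite{Kahn}. The filtration of the representation ring is studied by Totaro \cite{Tot}. Peyre \cite{Pey} proved the nonvanishing of degree $3$ classes by controlling codimension $2$ cycles. Our use of exterior powers follows an observation of Adams and Conway, proved in \cite{Gui2}. For earlier computations in degree $4$, see Garibaldi \cite{Gar09} for the simply connected group of type $E_6$ and for spin groups, Guillot \cite{Gui} for the Chow rings of $G_2$ and $\mathbf{Spin}_7$, and Demarche and Long \cite{DL} for tori.

Section \ref{prelim} collects the general tools. Section \ref{cycles} deals with codimension $3$ cycles, and Section \ref{tits} with the invariants built from the Tits class. The three theorems are proved in Section \ref{last}.

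\section{Preliminaries on invariants and cycles}\label{prelim}

Reductive groups are defined over $\overline{\Q}$, and unramified cohomology does not change under extensions of algebraically closed fields \cite[Theorem 4.4.1]{CT}. So we take $F=\C$ from now on and trivialize the roots of unity. We choose $U$ with complement of large codimension. In the degrees that we use, $BG$ then has the cohomology of the topological classifying space. Fundamental weights $\omega_j$ are numbered as in Bourbaki, and $W$ denotes the Weyl group.

\subsection{Unramified invariants}
Let $\Inv^d(G)$ be the group of natural transformations $H^1(-,G)\to H^d(-)$ on fields over $\C$. It equals $H^0(BG,\mathcal H^d(\QZ))$ by \cite[Part I, Appendix C]{GMS}. The invariants all of whose values are unramified form a subgroup $\Inv^d_{\nr}(G)$, and
\[
\Inv^d_{\nr}(G)\simeq H^d_{\nr}(\C(BG))
\]
by \cite[Proposition 4.1]{Mer16}. Unramified classes over a rational function field are constant. With specialization \cite[Part I, \S12]{GMS}, this gives two facts.
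\begin{itemize}
\item[(U1)] Given a $G$-torsor over an open subset of $\mathbb A^n_K$, an unramified invariant takes the same value on its fibers at all $K$-points.
\item[(U2)] If $G$ is normal in $\hat G$ and $\hat G/G$ is a torus, then restriction is an isomorphism $\Inv^d_{\nr}(\hat G)\simeq\Inv^d_{\nr}(G)$.
\end{itemize}

\subsection{The geometric filtration}
The representation ring $R(G)$ is the equivariant $K_0$ of any representation of $G$. Let $\Fil^j=\Fil^jR(G)$ be generated by the classes of equivariant coherent sheaves on representations with support of codimension at least $j$. Equivalently, it is the inverse image of the filtration by codimension under the surjection $R(G)\to K_0(BG)$. We use the following standard properties; see \cite[\S3]{Tot}.
\begin{itemize}
\item[(F1)] The filtration is multiplicative and is preserved by pull-backs and by induction from subgroups of finite index. If $\rk x=0$, then $\gamma^j(x)\in\Fil^j$. Duality $x\mapsto x^*$ acts on $\Fil^j/\Fil^{j+1}$ by $(-1)^j$.
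\item[(F2)] There is a surjection $\CH^j(BG)\to\Fil^j/\Fil^{j+1}$ whose composite with $c_j$ is multiplication by $\pm(j-1)!$.
\item[(F3)] If $G$ is connected and $j\le3$, then $x\in\Fil^j$ if and only if $\ch_i(x)=0$ for all $i<j$.
\end{itemize}
Here (F3) follows from (F2). Indeed, $\CH^i(BG)$ embeds in $H^{2i}(BG,\Z)$ for $i\le2$ by \cite[Corollary 3.5]{Tot}, and this group is torsion free for connected $G$.

\begin{lemma}\label{selfdual}
Let $G$ be connected reductive and let $x\in R(G)$ be a sum of terms $x_\nu=e^\nu+e^{-\nu}-2$. Then $\gamma^3(x)\in\Fil^4$, and $\lambda^k(x+n)\in\Z+\Z x+\Fil^4$ for all $k\ge0$ and $n\in\Z$.
\end{lemma}
\begin{proof}
We have $\gamma_t(x)=\prod(1+(t-t^2)x_\nu)$, which is a polynomial in $t-t^2$ with coefficients in $R(G)$. Modulo $\Fil^4$ it has degree at most $3$ in $t$. Hence $\gamma_t(x)\equiv1+(t-t^2)x$, and both claims follow.
\end{proof}

\subsection{From invariants to cycles}

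\begin{lemma}\label{motivic}
\begin{enumerate}
\item For connected reductive $G$ there is a homomorphism $z:\Inv^4(G)\to\CH^3(BG)$, natural in $G$. Its values are torsion and homologically trivial, and its kernel is the image of $H^4(BG,\QZ)$.
\item For semisimple $G=\tilde G/\gmu$, the kernel of $\CH^3(BG)\to\Fil^3/\Fil^4$ has order at most $|\gmu|$.
\item Let $Z$ be any linear algebraic group. If $\rho\in H^3(BZ,\QZ)$ vanishes at the generic point, then its Bockstein $\delta\rho\in H^4(BZ,\Z)$ equals $c_2(x)$ for some $x\in R(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $H_M$ for motivic cohomology and put $X=BG$. The rational motivic cohomology of $X$ embeds in the $W$-invariants of that of $BT$, where $T$ is a maximal torus. Since $\CH^j(X)_\Q=S^j(T^*)^W_\Q$ and $\C^\times$ is divisible, the map
\begin{equation}\label{rational}
\CH^j(X)\otimes\C^\times\to H_M^{2j+1}(X,\Q(j+1))
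\end{equation}
is onto.

(1) The Beilinson--Lichtenbaum theorem \cite{Voe} gives an exact sequence
\[
H^5_M(X,\Z(3))\to H^5_{\et}(X,\Z(3))\to\Inv^4(G)\xrightarrow{z}\CH^3(X)\to H^6_{\et}(X,\Z(3)).
\]
By \eqref{rational}, any element of the second group becomes torsion after we subtract an element of the first. The torsion of the second group is the image of $H^4(X,\QZ)$.

(2) In the Brown--Gersten--Quillen spectral sequence the units are permanent cycles. So the kernel is the image of the differential from $H^1(X,\mathcal K_2)=H^3_M(X,\Z(2))$. This group is torsion by \eqref{rational}, since $\CH^1(X)=0$. Hence it is a quotient of $H^2_M(X,\QZ(2))=H^2(X,\QZ)=\Hom(\gmu,\QZ)$.

(3) By the Beilinson--Lichtenbaum theorem, $\rho$ lifts to $H^3_M(BZ,\QZ(2))$. The Bockstein of the lift lies in $\CH^2(BZ)$. Now apply (F2).
\end{proof}

\subsection{Reduction to one prime}\label{oneprime}
Let $G=\tilde G/\gmu$ be semisimple of exceptional type, where $\tilde G=\prod G_i$ with $G_i$ simple. Call $G_i$ \emph{glued} if $\gmu$ projects nontrivially to it. A factor that is not glued is a direct factor of $G$. For a prime $p$, call $G$ \emph{$p$-reduced} if $\gmu$ is a $p$-group and every factor of type $E_6$ is glued.

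Let $\tilde G'\subset\tilde G$ be obtained by replacing each factor of type $E_6$ to which $\gmu\{p\}$ projects trivially by its subgroup of type $F_4$. Then $G'=\tilde G'/\gmu\{p\}$ is $p$-reduced.

\begin{lemma}\label{reduction}
The restriction $\Inv^d(G)\{p\}\to\Inv^d(G')\{p\}$ is injective on unramified invariants. It is injective on all invariants if $G$ has no simply connected direct factor of type $E_6$.
\end{lemma}
\begin{proof}
The obstruction to lifting a $G$-torsor to $\tilde G/\gmu\{p\}$ consists of Brauer classes of order prime to $p$. It dies over an extension of degree prime to $p$, and such extensions are injective on $p$-primary cohomology. Next, for the simply connected group $\mathbf E_6$ the map $H^1(K,\mathbf F_4\times\gmu_3)\to H^1(K,\mathbf E_6)$ is onto for all $K$ \cite[Example 9.12]{Gar09}. If $p\neq3$, the $\gmu_3$-torsors that arise are split by an extension of degree prime to $p$. If the invariant is unramified, they may be replaced by trivial torsors, by (U1). In the remaining case $p=3$ and no factor is replaced.
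\end{proof}

In a $p$-reduced group the glued factors have type $E_7$ if $p=2$ and type $E_6$ if $p=3$. For each of them we fix a homomorphism $\varphi:\SL_p\to G_i$ that is bijective on centers. For $E_6$ we take a suitable diagonal in the subgroup of type $2A_2$ with simple roots numbered $1,3,5,6$. For $E_7$ we take the principal $\SL_2$. In this case $\varphi(\operatorname{diag}(\sqrt{-1},-\sqrt{-1}))$ acts on a root space by $(-1)^{\text{height}}$. Its centralizer $C_i\subset G_i$ is therefore semisimple of type $A_7$, of dimension $63$.

\section{Codimension 3 cycles for exceptional groups}\label{cycles}

In this section $G=\tilde G/\gmu$ is $p$-reduced. We localize all representation rings at $p$ and write $R=R(G)$. Let $m_\nu=\sum_{\theta\in W\nu}e^\theta$ be the orbit sum of a weight $\nu$. The ring $R(\tilde G)$ is a polynomial ring in the \emph{fundamental orbit sums} $m_{\omega_j}$ of the factors, and $R$ is spanned by the monomials on which $\gmu$ acts trivially. Let $r_i$ be the orbit sum of the short roots of $G_i$ (all roots, in the simply laced case).

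\begin{lemma}\label{euler}
Let $E$ be a simple group, $V$ a representation of $E$, and $\Omega$ a set of $j$ weights of $V$ of multiplicity one. Then
\[
\sum_{\Omega'\in W\Omega}\ \prod_{\theta\in\Omega'}(1-e^{-\theta})\in\Fil^jR(E).
\]
\end{lemma}
\begin{proof}
Let $N_\Omega$ be the stabilizer of $\Omega$ in the normalizer of the maximal torus $T$, and let $V'\subset V$ be the sum of the other weight spaces. Let $\mathfrak e^\circ\subset\mathfrak e$ and $\mathfrak t^\circ\subset\mathfrak t$ be the regular semisimple loci in the Lie algebras. The map
\[
E\times^{N_\Omega}(\mathfrak t^\circ\times V')\to\mathfrak e^\circ\times V
\]
is finite, with image of codimension $j$. Extend the direct image of the structure sheaf to an equivariant coherent sheaf on $\mathfrak e\times V$ supported on the closure of the image. This sheaf is flat over $\mathfrak e^\circ$. So its class in $R(E)\subset R(T)$ can be computed on a fiber $\{x\}\times V$ with $x\in\mathfrak t^\circ$. There it is the sum of the structure sheaves of the $W$-translates of $V'$.
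\end{proof}

\begin{corollary}\label{table}
In each row of the following table, $m_\nu\in2R(E)+\Fil^4$.
\[
\begin{array}{l|c|l|r}
E&\nu&\text{mutually orthogonal summands of }\nu&n\\ \hline
F_4&\omega_1&\text{two short roots}&3\\
E_7\text{ adjoint}&\omega_6&\text{two roots}&5\\
E_8&\omega_1&\text{two roots}&7\\
E_7\text{ adjoint}&2\omega_7&\text{three roots}&45\\
E_8&\omega_2&\text{four roots}&105\\
E_7\text{ simply connected}&\omega_2&\text{a root and a minuscule weight}&7
\end{array}
\]
\end{corollary}
\begin{proof}
We first check that $n$ is the number of unordered decompositions of $\nu$ of the stated form. The roots that can occur are those $\theta$, of the stated length, with $\langle\nu,\theta^\vee\rangle=2$.

In the first three rows there are $6$, $10$ and $14$ such roots, paired by $\theta\mapsto\nu-\theta$. In the fourth row they correspond to the $27$ lines on a cubic surface, and the orthogonal triples correspond to the $45$ tritangent planes. In the fifth row they correspond to the $28$ pairs in a set of $8$ elements, and orthogonal means disjoint. There are $105$ partitions into pairs. In the last row there are $7$ such roots, and each $\nu-\theta$ is minuscule.

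Now sum the expression of Lemma \ref{euler} over the $W$-orbits of the sets $\Omega=\{\pm\theta_1,\dots,\pm\theta_k\}$ given by these decompositions. Each $\Omega$ has at least four elements. Modulo $2$ it contributes $\prod(e^{\theta_l}+e^{-\theta_l})$, and all sums $\pm\theta_1\pm\dots\pm\theta_k$ lie in $W\nu$. The total is thus $n\,m_\nu$ modulo $2$, and $n$ is odd.
\end{proof}

The next lemma deals with monomials that involve several factors. Call a fundamental orbit sum \emph{twisted} if $\gmu$ acts on it nontrivially. The twisted orbit sums of a glued factor $G_i$, and the sum $r_i$, have the following numerical data.
\[
\begin{array}{c|cccc|ccc}
&\multicolumn{4}{c|}{E_7,\ p=2}&\multicolumn{3}{c}{E_6,\ p=3}\\
\nu&\text{root}&\omega_7&\omega_2&\omega_5&\text{root}&\omega_1,\omega_6&\omega_3,\omega_5\\ \hline
|W\nu|&126&56&576&4032&72&27&216\\
|W\nu|\,(\nu,\nu)&252&84&2016&30240&144&36&720
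\end{array}
\]
For a fixed factor, $\ch_2(m_\nu)$ is proportional to the last row. So every twisted orbit sum $y$ of $G_i$ satisfies
\begin{equation}\label{balanced}
p^3\mid\rk y\qquad\text{and}\qquad\ch_2(y)=\tau\ch_2(r_i)\ \text{ with }\tau\in\Z_{(p)}.
\end{equation}

\begin{lemma}\label{determinantal}
Let $y$ be a twisted orbit sum of $G_i$. Let $\epsilon\in R(\tilde G)$ have rank zero, and suppose that $\gmu$ acts on $\epsilon$ by the inverse of its character on $y$. Then $y\epsilon\in pR+\Fil^4$.
\end{lemma}
\begin{proof}
After clearing denominators, write $\epsilon=A-B$. Here $A$ and $B$ are representations of $\tilde G$ with the same dimension $n$ and the same character of $\gmu$. Their determinants are trivial. Consider the smooth $G$-variety
\[
Y=\{(\ell,f)\in\mathbb P(A^*)\times\Hom(A^*,B^*)\mid f(\ell)=0\},
\]
where $\mathbb P(A^*)$ is the space of lines in $A^*$. The projection $\pi:Y\to\Hom(A^*,B^*)$ is proper of relative dimension $-1$. Hence $\pi_*:K_0^G(Y)\to R$ raises the filtration by codimension by one.

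Let $u=\mathcal O(1)$, a $\tilde G$-equivariant line bundle. The variety $Y$ is the zero locus of a regular section of $B^*\otimes u$. The Koszul resolution gives
\[
\pi_*(u^k)=\sum_j(-1)^j\lambda^j(B)\,\chi(\mathbb P(A^*),u^{k-j}).
\]
By adjunction, the relative canonical bundle of $\pi$ is equivariantly trivial. The displayed formula and duality therefore give
\begin{equation}\label{push}
\pi_*(1)=0,\qquad\pi_*(u)=\epsilon,\qquad\pi_*(u^{-k})=-\pi_*(u^k)^*.
\end{equation}

Put $d=\rk y$ and $c=d(p-1)/2p^2$, and take $\tau$ from \eqref{balanced}. Consider
\[
x=yu-d-\tau(r_i-\rk r_i)-\tfrac dp(u^p-1)+c\,(u^p-2+u^{-p})\in K_0^G(Y)_{(p)}.
\]
This class is pulled back from the representation ring of the connected group $(\tilde G\times\gm)/\gmu$, where $u$ stands for the standard character of $\gm$. Writing $\ch(u)=e^h$, one checks that $\ch_0$, $\ch_1$ and $\ch_2$ of $x$ vanish there. So $x\in\Fil^3$ by (F3), and $\pi_*x\in\Fil^4$. By \eqref{push},
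\[
\pi_*x=y\epsilon-\tfrac dp\,\pi_*(u^p)+c\,\big(\pi_*(u^p)-\pi_*(u^p)^*\big).
\]
The coefficient $d/p$ is divisible by $p$. If $p=3$, so is $c=d/9$. If $p=2$, then $-1\in W$, so every element of $R$ is self-dual and the last term is zero.
\end{proof}

\begin{proposition}\label{span}
If $p$ is odd, then $R/\Fil^4$ is spanned by self-dual elements of $R$. If $p=2$, it is spanned by $1$, the $r_i$, and the orbit sums $m_{\omega_7}$ of the factors of type $E_7$ that are not glued.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the sum of $pR$, $\Fil^4$ and the span of the stated elements. Since $G$ is semisimple, its augmentation ideal $I$ equals $\Fil^2$, and so $I^2\subset\Fil^4$. It follows that $\mathcal B$ is a subring and that $R/\Fil^4$ is a finite $\Z_{(p)}$-module. By Nakayama's lemma it suffices to show that $\mathcal B=R$.

Consider first a monomial $yM\in R$, where $y$ is a twisted orbit sum of $G_i$. The monomial $M$ also contains a twisted orbit sum, so $p^3\mid\rk M$. Let $w$ be the minuscule orbit sum of $G_i$ with the same central character as $y$. Its rank is $p^3$ times a unit. Choose $a,a'\in\Z_{(p)}$ so that $M-aw^*$ and $y-a'w$ have rank zero. Two applications of Lemma \ref{determinantal} give
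\[
yM\equiv a\,yw^*\equiv aa'\,ww^*\pmod{pR+\Fil^4}.
\]
If $p=3$, then $ww^*$ is self-dual. If $p=2$, then $ww^*=w^2\equiv m_{2\omega_7}$ modulo $2$, and Corollary \ref{table} applies. In both cases $yM\in\mathcal B$.

It remains to show that the untwisted fundamental orbit sums lie in $\mathcal B$. For odd $p$ they are all self-dual, since the factors of type $E_6$ are glued.

For $p=2$ we argue in each factor by induction on the length of $\omega_j$. The weights not covered by the statement or by Corollary \ref{table} are listed below, each with a weight $\omega$ that is covered.
\[
\begin{array}{c|c|cc|cc|cc}
&G_2&\multicolumn{2}{c|}{F_4}&\multicolumn{2}{c|}{E_7}&\multicolumn{2}{c}{E_8}\\ \hline
\omega_j&\omega_2&\omega_2&\omega_3&\omega_3,\omega_4&\omega_5&\omega_3&\omega_7,\omega_6,\omega_5,\omega_4\\
\omega&\omega_1&\omega_1&\omega_4&\omega_1&\omega_7&\omega_1&\omega_8\\
k&2&2&2&2,3&3&2&2,3,4,5
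\end{array}
\]
The entry $\omega_5$ for $E_7$ is needed only when the factor is not glued. In each case the $k$ highest weights of $W\omega$ arise by subtracting successive simple roots along an arm of the diagram, and their sum is $\omega_j$. So $\lambda^k(m_\omega)-m_{\omega_j}$ is a combination of monomials of $R$ in orbit sums of shorter fundamental weights. These monomials lie in $\mathcal B$, by the twisted case and by induction. Finally, $\lambda^k(m_\omega)\in\mathcal B$ by Lemma \ref{selfdual}.
\end{proof}

\begin{corollary}\label{topological}
Let $\alpha\in\Inv^4(G)\{p\}$. If $p=2$, assume that $\alpha$ is unramified or that all factors of type $E_7$ are glued. Then $\alpha$ comes from $H^4(BG,\QZ)$.
\end{corollary}
\begin{proof}
By Lemma \ref{motivic}(1) we must show that $z(\alpha)=0$. If $p$ is odd, a self-dual element of $\Fil^3$ lies in $\Fil^4$ by (F1). So $\Fil^3=\Fil^4$ by Proposition \ref{span}, and $\CH^3(BG)_{(p)}=0$ by (F2).

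Let $p=2$. We first show that $z(\alpha)$ maps to zero in $\Fil^3/\Fil^4$. This group is killed by $2$, again by (F1). The classes $\ch_2(r_i)$ are linearly independent. So by Proposition \ref{span} the image of $z(\alpha)$ is represented by
\[
x=\sum_j a_j\big(w_j-56-\tfrac13(r_j-126)\big),\qquad a_j\in\Z_{(2)}.
\]
Here $j$ runs over the factors of type $E_7$ that are not glued, and $w_j$ is the minuscule orbit sum of $G_j$. We claim that each $a_j$ is even.

Let $\hat G$ be obtained from $G$ by replacing the direct factor $G_j$ with $(G_j\times\gm)/\gmu_2$. By (U2), $\alpha$ extends to $\hat G$. Hence $z(\alpha)$ is the restriction of a torsion class. Moreover $\Fil^4R(\hat G)\to\Fil^4R(G)$ is onto. Indeed, a $G$-equivariant sheaf on a representation $V$ of $\hat G$ is a $\hat G$-equivariant sheaf on $V\times\hat G/G=V\times\gm$, and it extends to $V\times\mathbb A^1$. Thus $x$ lifts to some $\hat x\in R(\hat G)$ with $\ch_l(\hat x)=0$ for $l\le3$.

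Let $\sum n_ku^k$ be the restriction of $\hat x$ to the central $\gm$. Then $\sum n_kP(k)=0$ for every polynomial $P$ of degree at most $3$. Take $P(k)=k(k-2)(k-4)/48$. It is an integer for even $k$, and it is $1/16$ times a $2$-adic unit for odd $k$. For odd $k$ we have $8\mid n_k$, by the ranks in the table before \eqref{balanced}. Hence $16$ divides $\sum_{k\text{ odd}}n_k=56a_j$, which proves the claim.

So $z(\alpha)$ lies in the kernel $L$ of $\CH^3(BG)\to\Fil^3/\Fil^4$. It is homologically trivial, so it suffices to show that $L$ injects into $H^6(BG,\Z)$. For a glued factor $G_i$ with Lie algebra $\mathfrak g_i$, we have $c_3(\mathfrak g_i)\in L$ by Lemma \ref{selfdual}. Given $0\neq\sigma\in\gmu$, apply $\varphi$ in the factors with $v_i(\sigma)=1$. This gives a homomorphism $\PGL_2\to G$, which we restrict to the Klein four-group. Let $\psi_1,\psi_2,\psi_3$ be its nontrivial characters.

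If $v_i(\sigma)=0$, then $\mathfrak g_i$ becomes trivial. If $v_i(\sigma)=1$, it becomes $28+35(\psi_1+\psi_2+\psi_3)$, since each involution fixes a subspace of dimension $63$. The third Chern class is then $c_1(\psi_1)c_1(\psi_2)c_1(\psi_3)$, of order $2$ in cohomology. Hence $\sum l_ic_3(\mathfrak g_i)$ is homologically trivial only if $\sum l_iv_i=0$ on $\gmu$. The image of $L$ in $H^6(BG,\Z)$ therefore has order at least $|\gmu|$. But $|L|\le|\gmu|$ by Lemma \ref{motivic}(2).
\end{proof}

\section{Invariants built from the Tits class}\label{tits}

We keep the $p$-reduced group $G=\tilde G/\gmu$ and let $G_1,\dots,G_n$ be its glued factors. Thus $\gmu\subset\F_p^n$, and no coordinate $v_i$ vanishes on $\gmu$. We identify $\F_p$ with $\frac1p\Z/\Z$ and put $S_p(\gmu)=0$ for $p\ge5$.

Let $\beta\in H^2(BG,\gmu)$ be the Tits class, that is, the obstruction to lifting to $\tilde G$. By \cite{EM}, $H^4(K(\gmu,2),\QZ)$ is the group of quadratic forms $\kappa:\gmu\to\QZ$. So each $\kappa$ defines a class $\kappa(\beta)\in H^4(BG,\QZ)$. If $b$ is the polar form of $\kappa$, this operation satisfies
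\begin{equation}\label{polar}
\kappa(x+x')=\kappa(x)+\kappa(x')+b(x\cup x').
\end{equation}

\begin{lemma}\label{quadratic}
The rule $b\mapsto\kappa(\beta)$ defines a surjection from $S_p(\gmu)$ onto the image of $H^4(BG,\QZ)$ in $\Inv^4(G)$.
\end{lemma}
\begin{proof}
The fiber $B\tilde G$ of $\beta:BG\to K(\gmu,2)$ is $3$-connected. This gives an exact sequence
\[
0\to H^4(K(\gmu,2),\QZ)\to H^4(BG,\QZ)\to H^4(B\tilde G,\QZ).
\]
The group $H^4(BG,\Q)$ maps onto the last term. It equals $\CH^2(BG)\otimes\Q$, so its image vanishes at the generic point. Hence every invariant in question has the form $\kappa(\beta)$.

Let $q_i\in H^4(BG,\Q)$ be the invariant quadratic form of $G_i$ with value $1$ on coroots, for $1\le i\le n$. It is integral on $B\tilde G$, so its class modulo $\Z$ is $\kappa_i(\beta)$ for some $\kappa_i$. The invariant $\kappa_i(\beta)$ is zero. Restricting to a maximal torus shows that $\kappa_i=\frac34v_i^2$ for $E_7$ and $\kappa_i=\frac23v_i^2$ for $E_6$. In both cases the polar form is $v_i\otimes v_i$.

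Every symmetric bilinear form is a polar form. The quadratic forms with zero polar form vanish if $p=3$, and are spanned by the $2\kappa_i$ if $p=2$. The lemma follows.
\end{proof}

Assume from now on that $\gmu\neq0$. The maps $\varphi$ give a subgroup $H=\SL_p^n/\gmu$ of $G$. Let $T$ be its diagonal torus. Put $g_0=\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$ if $p=2$, and $g_0=\operatorname{diag}(1,\zeta_3,\zeta_3^2)$ if $p=3$. Let $s\in\SL_p$ be the matrix of a cyclic permutation, with one sign changed if $p=2$. The commutator $[s,g_0]$ generates the center of $\SL_p$, and we use it to identify the center with $\F_p$. This choice does not affect $S_p(\gmu)$.

Let $Z$ be the centralizer in $G$ of $g=(g_0,\dots,g_0)$. Taking commutators with $g$ in $\tilde G$ defines a homomorphism $\chi:Z\to\gmu$. The elements $(s^{v_1(\sigma)},\dots,s^{v_n(\sigma)})$, with $\sigma$ in a basis of $\gmu$, commute and have order $p$ in $H$. They generate a subgroup $\Gamma\subset Z$, which $\chi$ identifies with $\gmu$. Set
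\[
N=T\rtimes\Gamma\subset Z,\qquad\mathcal C=H^4(BN,\Z)/H^4(B\Gamma,\Z).
\]
By the spectral sequence of $BT\to BN\to B\Gamma$, the kernel of $\mathcal C\to S^2(T^*)$ is the torsion of $\mathcal C$, and it embeds in $H^2(\Gamma,T^*)$.

Since $(T^*)^\Gamma=0$, all characters of $N$ come from $\Gamma$. Hence $c_2$ induces an additive map $\bar c:R(N)\to\mathcal C$ that is unchanged by twisting with characters. It kills $\Fil^3$ and $R(\Gamma)$.

\begin{lemma}\label{torsionfree}
The image of $R(Z)$ under $\bar c$ is torsion free.
\end{lemma}
\begin{proof}
For $\Delta\subset\Gamma$ and $\nu\in(T^*)^\Delta$, extend $e^\nu$ trivially over $\Delta$ and put $I(\Delta,\nu)=\Ind_{T\rtimes\Delta}^Ne^\nu$. Let $\Gamma_\nu$ be the stabilizer of $\nu$ and write $I(\nu)=I(\Gamma_\nu,\nu)$. Every irreducible representation of $N$ is a twist of some $I(\nu)$ by a character.

Let $p=3$. The automorphism of $N$ that inverts $T$ and fixes $\Gamma$ takes $I(\nu)$ to its dual. So it fixes the image of $\bar c$ pointwise. It acts by $-1$ on the $3$-group $H^2(\Gamma,T^*)$, and the lemma follows.

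Let $p=2$. For a nontrivial character $v$ of $\Gamma$, let $T^*_v\subset T^*$ be the sublattice on which $\Gamma$ acts by the sign $v$. Let $\mathcal D\subset\mathcal C$ be generated by the $\bar c(I(\nu))$ with $\nu$ in one of the $T_v^*$. We show that $\mathcal D$ is torsion free and contains the image of $R(Z)$.

\emph{Step 1: $\mathcal D$ is torsion free.} The generators attached to $v$ come from the quotient $T_v\rtimes\Z/2$ of $N$, where $T_v$ has character lattice $T_v^*$. Since $H^2(\Z/2,T_v^*)=0$, the subgroup they generate injects into $S^2(T^*_v)$. The sum of the groups $S^2(T_v^*)$ in $S^2(T^*)$ is direct. Hence $\mathcal D$ injects into $S^2(T^*)$.

\emph{Step 2: moving a weight by a root.} Let $\alpha_i$ be a root of the $i$th copy of $\SL_2$, and suppose that $\Delta\subset\ker v_i$. We claim that
\begin{equation}\label{move}
\bar c(I(\Delta,\nu+\alpha_i))\equiv\bar c(I(\Delta,\nu))\pmod{\mathcal D}.
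\end{equation}
Put $N_i=T\rtimes\ker v_i$ and $y=\Ind_{T\rtimes\Delta}^{N_i}e^\nu$. The difference of the two representations is $\Ind_{N_i}^N((e^{\alpha_i}-1)y)$. We have $y\equiv\det y+\rk y-1$ modulo $\Fil^2$. So modulo $\Fil^3$ the difference is a combination of representations induced from characters of $N_i$. Such a character restricts on $T$ to an element of $T^*_{v_i}$. This proves \eqref{move}.

\emph{Step 3.} Let $M$ be an irreducible representation of $Z$. Let $J$ be the set of $i\le n$ such that the center of $G_i$ acts nontrivially on $M$, and put $\nu_J=\sum_{i\in J}\alpha_i/2$. If $\nu$ is a $T$-weight of $M$, then $\nu-\nu_J$ is an integral combination of those $\alpha_i$ for which the $i$th component of $\nu$ is nonzero. For these $i$ we have $\Gamma_\nu\subset\ker v_i$. So \eqref{move} gives
\[
\bar c(I(\nu))\equiv\bar c(I(\Gamma_\nu,\nu_J))=[\Gamma_{\nu_J}:\Gamma_\nu]\,\bar c(I(\nu_J)).
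\]
Summing over the constituents of $M|_N$, we get
\begin{equation}\label{dimension}
\bar c(M)\equiv\frac{\dim M}{[\Gamma:\Gamma_{\nu_J}]}\,\bar c(I(\nu_J))\pmod{\mathcal D}.
\end{equation}

We have $\sum_{i\in J}v_i=0$. So if $|J|\le2$, then $J$ is empty, or $J=\{i,j\}$ with $v_i=v_j$. In both cases $\bar c(I(\nu_J))\in\mathcal D$.

Suppose that $|J|\ge3$. The semisimple groups $C_i$ of \S\ref{oneprime} map to $Z$. A representation of $C_i$ on which the center of $G_i$ acts by $-1$ has even dimension, because its determinant is trivial. Hence $2^{|J|}$ divides $\dim M$. Let $U_J$ be the tensor product of the standard representations of the copies of $\SL_2$ indexed by $J$. It is a representation of $H$ of dimension $2^{|J|}$, and \eqref{dimension} holds for it too. So $\bar c(M)$ is congruent to a multiple of $\bar c(U_J)$. In the torsion free group $H^4(BH,\Z)$ we have
\[
c_2(U_J)=2^{|J|-3}\sum_{i\in J}c_2(\mathfrak{sl}_2^{(i)}).
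\]
Finally, $\bar c(\mathfrak{sl}_2^{(i)})=\bar c(I(\alpha_i))\in\mathcal D$.
\end{proof}

\begin{proposition}\label{ramified}
If the invariant $\kappa(\beta)$ is unramified, then the polar form $b$ of $\kappa$ is zero in $S_p(\gmu)$. In particular, the surjection of Lemma \ref{quadratic} is bijective.
\end{proposition}
\begin{proof}
The element $g$ defines a homomorphism $\Z/p^2\times Z\to G$. Using the Kummer cover of $\gm$, we obtain a $G$-torsor over $\gm\times BZ$. Its Tits class is $\beta+t\cup\chi$, where $t$ is a suitable generator of $H^1(\gm,\Z)$. The class $\kappa(t\cup\chi)$ is pulled back from $\gm\times B\gmu$. So by \eqref{polar}, the residue of the invariant along $\{0\}\times BZ$ is the generic value of
\[
\rho=\pm b(\chi\cup\beta)+\chi^*\rho_0\in H^3(BZ,\QZ),\qquad\rho_0\in H^3(B\gmu,\QZ).
\]

By hypothesis this value is zero. By Lemma \ref{motivic}(3), the torsion class $\delta\rho$ is a second Chern class. By Lemma \ref{torsionfree} it vanishes in $\mathcal C$. Since $H^3(BN,\Q)=0$, the restriction of $b(\chi\cup\beta)$ to $BN$ comes from $B\Gamma$.

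Let $T_*$ be the cocharacter lattice of $T$. The restriction of $\beta$ to $BT$ is the projection $T_*\to\gmu$, which we write $c\mapsto\bar c$. Consider the spectral sequence of $BN\to B\Gamma$ with coefficients in $\QZ$. No differential reaches
\[
E_2^{1,2}=H^1(\Gamma,\Hom(T_*,\QZ)),
\]
and $b(\chi\cup\beta)$ is represented there by the cocycle $\sigma\mapsto(c\mapsto b(\sigma,\bar c))$. This cocycle is therefore a coboundary. So there is a homomorphism $f:T_*\to\QZ$ with
\begin{equation}\label{coboundary}
b(\sigma,\bar c)=f(\sigma c-c)\qquad(\sigma\in\Gamma,\ c\in T_*).
\end{equation}

Let $Q_i\subset P_i$ be the coroot and coweight lattices of the $i$th copy of $\SL_p$. Then $Q_i=(s-1)P_i$ and $\bigoplus Q_i\subset T_*\subset\bigoplus P_i$. Taking $c\in Q_i$ and $v_i(\sigma)=1$ in \eqref{coboundary} shows that $f$ kills $(s-1)Q_i$. So $f\circ(s-1)$ induces a homomorphism $P_i/Q_i=\F_p\to\QZ$, which is multiplication by some $f_i\in\F_p$. For general $c=(c_i)$, the $i$th component of $\sigma c-c$ is congruent to $v_i(\sigma)(s-1)c_i$ modulo $(s-1)Q_i$. Thus \eqref{coboundary} says that $b=\sum f_i\,v_i\otimes v_i$.
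\end{proof}

\section{Unramified invariants for exceptional groups}\label{last}

We can now prove Theorem \ref{main}, in the following equivalent form.

\begin{theorem}\label{final}
If $G$ is a complex reductive group of exceptional type, then $\Inv^4_{\nr}(G)=0$.
\end{theorem}
\begin{proof}
Let $\alpha\in\Inv^4_{\nr}(G)\{p\}$. By (U2) we may assume that $G$ is semisimple, and by Lemma \ref{reduction} that it is $p$-reduced. By Corollary \ref{topological} and Lemma \ref{quadratic}, $\alpha$ is the image of some $b\in S_p(\gmu)$. By Proposition \ref{ramified}, $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{reduction}, $\Inv^4(G)\{p\}$ injects into $\Inv^4(G')\{p\}$. The latter group is $S_p(\gmu)$, by Corollary \ref{topological} and Proposition \ref{ramified}. The injection is onto, because each $\kappa(\beta)$ is defined on $G$ through the projection $\gmu\to\gmu\{p\}$.
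\end{proof}

\begin{proof}[Proof of Theorem \ref{Esix}]
Let $\alpha\in\Inv^d_{\nr}(G)$ be killed by a prime $p$, with $d>0$.

If $p\neq3$, Lemma \ref{reduction} reduces us to the group of type $F_4$. Its torsors split over extensions of degree dividing $2^7\cdot3^2$, which settles $p\ge5$. Its only nonzero mod $2$ invariants of positive degree are $f_3$ and $f_5$ \cite[Part I, \S22]{GMS}. These take the values $(t_1)\cup(t_2)\cup(t_3)$ and $(t_1)\cup\dots\cup(t_5)$ over $\C(t_1,\dots,t_5)$, so they are ramified.

Let $p=3$ and $\xi\in H^1(K,G)$. To prove that $\alpha(\xi)=0$, we may assume that the absolute Galois group of $K$ is a pro-$3$ group. Let $G_\xi$ be the twisted group and $\mathfrak g_\xi$ its Lie algebra. Let $P_2,P_5,P_6,P_8,P_9,P_{12}$ be basic invariant polynomials, indexed by degree. They are defined on every inner twist.

\emph{Step 1: $G_\xi(K)$ has a subgroup $A\simeq(\Z/3)^2$ that lies in a maximal torus over $\overline K$.} The stabilizer in $W$ of a subsystem $3A_2$ has index $40$. So the Galois action on a maximal torus preserves such a subsystem, and $G_\xi$ has a subgroup $H$ of type $3A_2$. Its center has order $3$ and is generated by a rational element $a$.

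The roots of height divisible by $3$ form a subsystem $3A_2$. Over $\overline K$ we may therefore assume that $a$ acts on each root space by $\zeta^{\text{height}}$, where $\zeta$ has order $3$. Its $\zeta$-eigenspace contains Kostant's cyclic element, which is regular semisimple \cite{Kos59}. By density it contains a rational regular semisimple element. Let $S$ be the centralizer of this element.

The element $a$ acts on $S$ as a regular element of $W$ of order $3$. No exponent of $E_6$ is divisible by $3$, so $a$ has no eigenvalue $1$ on the Lie algebra of $S$ \cite[Theorem 4.2]{Spr}. Thus $S^a\simeq(\Z/3)^3$ over $\overline K$. The index of $H$ in the centralizer of $a$ divides $3$. Hence $S^a\cap H$ is a nontrivial $3$-group, and it has a rational element $a'\neq1$. Since $a\notin S$ and $a$ is central in the connected group $H$, we may take $A=\langle a,a'\rangle$.

\emph{Step 2: we may assume that there is $0\ne x\in\mathfrak g_\xi$ with $P_l(x)=0$ for all $l\neq9$.} Choose eigenvectors $x_1,x_2\in\mathfrak g_\xi$ for two independent characters of $A$. Over $\overline K$ the fixed space $\mathfrak g_\xi^A$ contains a Cartan subalgebra. So $P_2,P_5,P_8$ have no common nonzero geometric zero on a general $3$-dimensional subspace $M\subset\mathfrak g_\xi^A$, and we can choose $M$ rational. Choose $x_0\in\mathfrak g_\xi^A\setminus M$.

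By $A$-invariance, $P_l(m+s_0x_0+s_1x_1+s_2x_2)$ is a polynomial in $m\in M$, $s_0$, $t_1=s_1^3$ and $t_2=s_2^3$. Give $t_1$ and $t_2$ degree $3$, and put
\[
\Sigma=\Proj K[M][s_0,t_1,t_2]/(P_2,P_5,P_8).
\]
By the choice of $M$, the elements $P_2,P_5,P_8,s_0,t_1,t_2$ form a system of parameters. Hence $(s_0^3:t_1:t_2)$ is a finite map $\Sigma\to\mathbb P^2$ of degree $2\cdot5\cdot8=80$. The forms $P_6$ and $P_{12}$ are sections of the pull-backs of $\mathcal O(2)$ and $\mathcal O(4)$. Their common zero locus therefore carries a zero-cycle of degree $640$. This is prime to $3$, so the locus has a rational point $(m,s_0,t_1,t_2)$.

Twist $\xi$ by the $A$-torsor obtained by extracting cube roots of those $t_j$ that are nonzero. By (U1) this does not change $\alpha(\xi)$. The nonzero vector $m+s_0x_0+\sqrt[3]{t_1}\,x_1+\sqrt[3]{t_2}\,x_2$ is rational in the new Lie algebra.

\emph{Step 3: $G_\xi$ now has a maximal torus $S$ split by a cyclic extension.} The common zero set of the $P_l$ with $l\neq9$ in a Cartan subalgebra is the $W$-orbit of a line. The nonzero vectors of this line are regular, because $9$ is a regular number for $E_6$ \cite[\S\S3--5]{Spr}. So if $P_9(x)\neq0$, then $x$ is regular semisimple. The Galois group acts on the characters of its centralizer through the stabilizer of the line, which is cyclic.

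If $P_9(x)=0$, then $x$ is nilpotent and $G_\xi$ is isotropic. By the tables of \cite{Tits}, its anisotropic kernel is trivial, or of inner type $D_4$, or of type $2A_2$ and given by a single division algebra of degree $3$. The second case does not occur over our field $K$. In the third case the algebra is cyclic by Wedderburn's theorem, so $G_\xi$ has a maximal torus split by a cyclic cubic extension.

\emph{Step 4.} Take a regular element $y$ in the Lie algebra of $S$. By Kostant's section \cite{Kos63}, the split Lie algebra has a rational element $y'$ with the same invariants. The inner isomorphisms that take $y'$ to $y$ form an $S$-torsor. So twisting $\xi$ by a suitable $S$-torsor gives the trivial $G$-torsor.

Embed $S$ in a quasi-trivial torus $S'$ with the same splitting field. Every $S$-torsor over $K$ is a fiber of $S'\to S'/S$. Any two rational points of a torus split by a cyclic extension are joined by a chain of rational curves \cite[\S5]{CTS}. Applying this to $S'/S$, we conclude from (U1) that $\alpha(\xi)$ is the value of $\alpha$ on the trivial torsor, which is zero.
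\end{proof}

\end{document}
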